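\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{On the multiple selfdecomposability of lognormal and related laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O. Thorin proved in 1977 that the lognormal law is selfdecomposable. We determine its exact place in Urbanik's hierarchy: for every value of the parameters it is twice, but not three times, selfdecomposable. The positive part is a case of a general criterion which is read on the density. It follows from a new closure property: hyperbolically completely monotone functions whose phase is convex on the logarithmic scale are stable under multiplicative convolution.
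\end{abstract}

\maketitle

{\bf R\'esum\'e}

O. Thorin a montr\'e en 1977 que la loi lognormale est autod\'ecomposable. Nous prouvons qu'elle l'est exactement deux fois, quels que soient ses param\`etres. La partie positive d\'ecoule d'un crit\`ere g\'en\'eral portant sur la densit\'e, obtenu en montrant que la convolution multiplicative pr\'eserve la convexit\'e de la phase des fonctions hyperboliquement compl\`etement monotones.

\section{Introduction}

The selfdecomposable laws form the first of the classes $L_0\supset L_1\supset L_2\supset\cdots$ introduced by K. Urbanik \cite{Urb} and studied by K. Sato \cite{Sato}. The members of $L_m$ are called $m+1$ times selfdecomposable. O. Thorin \cite{Tho} proved that the lognormal law is a generalized gamma convolution (GGC), hence belongs to $L_0$. L. Bondesson \cite{Bon} extended this to all hyperbolically completely monotone (HCM) densities. He later showed that GGC variables are stable under independent products \cite{Bon15}, and M. Wang and S. Yin \cite{WY} recently treated their powers. None of this reaches beyond $L_0$, since a gamma density is HCM and is not in $L_1$.

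Membership in the next classes has been decided for particular laws with an explicit L\'evy measure. The logarithm of a gamma variable was considered by K. Akita and M. Maejima \cite{AM}, and its exact threshold for $L_1$ was found by W. Jedidi, Z. Jurek and J. Al Romian \cite{JJA}. Hyperbolic and generalized logistic laws are treated in \cite{Jur}. The L\'evy measure of the lognormal law has no known closed form (see \cite{Bon02} for a numerical study). To our knowledge, it was not known for any value of the variance whether this law is in $L_1$, and no analogue of Bondesson's criterion was available for $L_1$.

We prove that every lognormal law is in $L_1$ and that none is in $L_2$. More precisely, if $X$ is lognormal and $0<c<1$, then the innovation $Y_c$ in the identity in law $X=cX+Y_c$ is itself GGC. The same conclusion holds for all products of independent lognormal variables and powers $\Gamma_a^{-q}$, $q\geq1$, of gamma variables, for the exponential functional of Brownian motion at a fixed time, and for lognormal cascades.

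These results come from one theorem. An HCM function is described by its phase on the negative half-line, which is monotone. We show that multiplicative convolution preserves the convexity of this phase on the logarithmic scale. In the proof, the convolution integral is obtained as the long time limit of a heat flow in a complex strip. Three known ideas enter. The link between the heat equation and convexity properties of marginals goes back to Brascamp and Lieb \cite{BL}. The maximum principle for matrices is that of Hamilton \cite{Ham}. Confinement to a strip by an inward drift appears in the study of complex Langevin dynamics \cite{AGS}.

Section 2 collects the definitions and introduces our class of functions. Section 3 contains the estimates on the heat flow, and Section 4 the convolution theorem. In Section 5 we deduce the criterion for $L_1$ and settle the lognormal case. Section 6 gives other applications.

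\section{Preliminaries}

\subsection{HCM functions with a convex phase}

A {\sl complete Bernstein function} (CBF) is a function on $]0,\infty[$ of the form
\begin{equation}\label{cbf}
u(s)=c_0+c_1s+\int_{]0,\infty[}\frac{s}{s+t}\,\mu(dt),
\end{equation}
where $c_0,c_1\geq0$ and $\mu$ is a positive measure which integrates $(1+t)^{-1}$. We use the following facts from \cite[Chapters 6 and 7]{SSV}. A non negative function on $]0,\infty[$ is a CBF if and only if it extends analytically to $\C\setminus]-\infty,0]$ with $\im u\geq0$ on the upper half-plane. These functions form a convex cone, closed under composition and pointwise limits. Those with $u(1)\leq K$ form a normal family.

\begin{definition}
We denote by $\cH$ the class of functions $F=e^{-V}$ on $\R$, with $V$ real and of class $C^2$, such that $V''(x)=u(e^x)$ for some CBF $u$.
\end{definition}

Equivalently, $F$ is positive and log-concave on $\R$, it extends analytically without zeros to the strip $|\im x|<\pi$, and $\im V''\geq0$ for $0<\im x<\pi$. By (\ref{cbf}),
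$$V'(x)=V'(0)+c_0x+c_1(e^x-1)+\int\log\frac{e^x+t}{1+t}\,\mu(dt).$$
From this formula and (\ref{cbf}) we read that, for $0\leq\im x<\pi$,
\begin{equation}\label{signs}
\im V'(x)\geq0,\qquad 0\leq\arg V''(x)\leq\im x,
\end{equation}
with the convention $\arg0=0$. The class $\cH$ is stable under products and translations. It contains the functions $e^{bx}$ ($b\in\R$), $e^{-\varepsilon x^2}$ ($\varepsilon>0$) and $\exp(-e^{x/q})$ ($q\geq1$).

\begin{lemma}\label{closed}
If $F_n\in\cH$ converge pointwise to a positive finite function $F$, then $F\in\cH$.
\end{lemma}

\begin{proof}
Write $F_n=e^{-V_n}$ and $V_n''(x)=u_n(e^x)$. Then
$$V_n(x+h)-2V_n(x)+V_n(x-h)=\int_{-h}^h(h-|r|)\,u_n(e^{x+r})\,dr.$$
Since $u_n$ is non decreasing, the choice $x=h=1$ shows that $u_n(1)$ is bounded. A subsequence of $(u_n)$ therefore converges locally uniformly to a CBF $u$. The identity passes to the limit $V=-\log F$, which is convex and hence continuous. It gives $V''(x)=u(e^x)$.
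\end{proof}

We now relate $\cH$ to HCM functions. Bondesson's representation \cite[Chapter 5]{Bon}, in the form given in \cite[Section 2.1]{Fou}, says that $f$ is HCM if and only if
\begin{equation}\label{hcm}
f(s)=C\exp\left(-As-\frac Bs+\int_0^\infty\Big(\frac1{s+t}-\frac1{1+t}\Big)\theta(t)\,dt\right),
\end{equation}
where $C>0$, $A,B\geq0$, and $\theta$ is non decreasing with $\int(1\wedge t^{-2})|\theta(t)|dt<\infty$. The argument of $f$ on the upper side of the negative half-line is $-\pi\theta$, and we call $\theta$ the {\sl phase} of $f$. Throughout the paper $D=s\,d/ds$.

\begin{proposition}\label{phase}
The function $x\mapsto f(e^x)$ is in $\cH$ if and only if $f$ is HCM, $B=0$, and $\theta(t)$ is a convex function of $\log t$.
\end{proposition}

\begin{proof}
An integration by parts in (\ref{hcm}) gives
$$-D^2\log f(s)=As+\frac Bs+\int\frac{st}{(s+t)^2}\,d\theta(t).$$
With $m(t)=c_0+\mu(]0,t])$, formula (\ref{cbf}) becomes
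\begin{equation}\label{cbfm}
u(s)=c_1s+\int_0^\infty\frac{st}{(s+t)^2}\,\frac{m(t)}{t}\,dt .
\end{equation}
The two expressions agree when $A=c_1$, $B=0$ and $d\theta(t)=m(t)dt/t$, and the integrability conditions correspond. A non decreasing $\theta$ has this form, with $m$ non decreasing, exactly when it is convex in $\log t$. Finally, $D^2\log f$ determines $f$ up to a factor $Cs^b$, which only changes $C$ and adds a constant to $\theta$.
\end{proof}

\subsection{Multiply selfdecomposable random variables}

Let $L_{-1}$ be the class of infinitely divisible laws. For $m\geq0$, a real random variable $X$ is in $L_m$ if for every $c\in]0,1[$ there is $Y_c\in L_{m-1}$, independent of $X$, such that
\begin{equation}\label{dec}
X\overset{d}{=}cX+Y_c .
\end{equation}
These classes are closed under affine maps and weak limits \cite{Sato}. If $X\geq0$, then $Y_c\geq0$, as one sees by comparing the left ends of the supports. For $X\geq0$ we put
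$$\Phi_X(s)=-\log\E e^{-sX},\qquad u_X=D^2\Phi_X,\qquad\varphi_X(w)=\E\exp(-e^wX),$$
so that $-(\log\varphi_X)''(w)=u_X(e^w)$.

A function $\Phi$ with $\Phi(0+)=0$ is the Laplace exponent of a GGC variable if and only if $D\Phi$ is a CBF. In this case $D\Phi(s)=c_1s+\int s(s+t)^{-1}\nu(dt)$, and $\nu$ is called the Thorin measure. Every GGC variable is in $L_0$. See \cite[Chapter 3]{Bon} and \cite[Chapter 8]{SSV}.

\begin{definition}
We denote by $\cT$ the class of variables $X\geq0$ such that (\ref{dec}) holds with a GGC variable $Y_c$, for every $c\in]0,1[$.
\end{definition}

Thus $\cT\subset L_1$. Nested subclasses of Thorin's class of this kind are studied in \cite{BMS}.

\begin{proposition}\label{T}
Let $X\geq0$.
\begin{enumerate}
\item $X\in\cT$ if and only if $\varphi_X\in\cH$.
\item If $X\in L_m$, then $D^{m+1}\Phi_X$ is a Bernstein function.
\end{enumerate}
\end{proposition}

\begin{proof}
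Identity (\ref{dec}) means that $Y_c$ has exponent $\Psi_c(s)=\Phi_X(s)-\Phi_X(cs)$. For every $k\geq0$,
\begin{equation}\label{lim}
D^k\Psi_c(s)=\int_c^1(D^{k+1}\Phi_X)(vs)\frac{dv}v,\qquad\lim_{c\to1}\frac{D^k\Psi_c}{\log(1/c)}=D^{k+1}\Phi_X .
\end{equation}
With $k=1$, this shows that $u_X$ is a CBF if and only if all the $D\Psi_c$ are. Since $\Psi_c(0+)=0$, we get (1). Assertion (2) is classical for $m=-1$. It follows by induction from (\ref{lim}) with $k=m$, because pointwise limits of Bernstein functions are Bernstein functions.
\end{proof}

By (1) and Lemma \ref{closed}, the class $\cT$ contains the non negative constants and is closed under independent sums and weak limits.

\section{Estimates for a heat flow in a strip}\label{heat}

In this section $F=e^{-V}$ and $G=e^{-W}$ belong to $\cH$, and we assume that
\begin{equation}\label{reg}
0<\varepsilon\leq V'',W''\leq M<\infty\quad\text{on }\R .
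\end{equation}
For $|\arg s|\leq\beta<\pi$ and $t>0$ we have $|s+t|\geq(|s|+t)\cos(\beta/2)$. Hence, by (\ref{cbf}), $V''$ is bounded on the strip $|\im x|\leq\beta$. Taylor's formula in the imaginary direction then gives $|F(a+iy)|\leq C_\beta F(a)$ for $|y|\leq\beta$. So $F$, and likewise $G$, has Gaussian decay uniformly on such strips.

Let $\gamma_\tau$ be the centered Gaussian density with variance $\tau$. Define $H(0,x,w)=F(x)G(w-x)$ and
$$H(\tau,x,w)=\int_\R F(x+r)G(w-x-r)\gamma_\tau(r)\,dr,\qquad\tau>0.$$
This function is analytic in $(x,w)$ for $|\im x|<\pi$ and $|\im(w-x)|<\pi$. Together with each of its derivatives in $(x,w)$, it is continuous for $\tau\geq0$ and bounded when these two imaginary parts stay in a compact subset of $]-\pi,\pi[$. It satisfies $H_\tau=\frac12H_{xx}$.

\begin{proposition}\label{key}
If $0<\im w<\pi$, $0\leq\im x\leq\im w$ and $\tau\geq0$, then
$$H(\tau,x,w)\neq0\qquad\text{and}\qquad\im\partial_w^2\big(-\log H\big)(\tau,x,w)\geq0 .$$
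\end{proposition}

The proof needs three lemmas. The first is a maximum principle. Inequalities between real symmetric matrices are understood in the sense of quadratic forms.

\begin{lemma}\label{mp}
Let $y_0\leq y_1$ and $Q=[0,T]\times\R\times[y_0,y_1]$, with variables $(\tau,a,y)$. Let $\alpha,\beta$ be real functions on $Q$ such that $|\alpha|\leq K(1+|a|)$, $\beta\leq0$ for $y=y_0$, and $\beta\geq0$ for $y=y_1$. Let $Y$ and $J$ be real square matrix functions on $Q$. Assume that $Y$ is symmetric, continuous, smooth for $\tau>0$, and that $\|Y\|\leq K(1+|a|)$ and $\|J\|\leq K$. If $Y\geq0$ for $\tau=0$, and
$$Y_\tau-\tfrac12Y_{aa}+\alpha Y_a+\beta Y_y+JY+YJ^{t}\geq0\qquad\text{for }\tau>0,$$
then $Y\geq0$ on $Q$. When $y_0=y_1$, the term $\beta Y_y$ is omitted.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $\lambda>1+6K$. Put $\kappa=\delta e^{\lambda\tau}(1+a^2)$ and $Z=Y+\kappa\,{\rm Id}$. The matrix $Z$ is positive definite for $\tau=0$ and for large $|a|$. Suppose that it is not positive definite everywhere. At the first time when this happens, $Z\geq0$, and $Z\xi=0$ at some point for some unit vector $\xi$.

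At this point the function $z=\xi^tZ\xi$ satisfies $z_\tau\leq0$, $z_a=0$ and $z_{aa}\geq0$. Also $\beta z_y\leq0$: in the interior $z_y=0$, and on the edges this follows from the sign of $\beta$. Therefore
$$z_\tau-\tfrac12z_{aa}+\alpha z_a+\beta z_y\leq0 .$$
On the other hand $Y\xi=-\kappa\xi$, so the left-hand side is at least
$$2\kappa\,\xi^tJ\xi+\delta e^{\lambda\tau}\big(\lambda(1+a^2)-1+2a\alpha\big)\geq\kappa(\lambda-1-6K)>0 .$$
This is a contradiction. It remains to let $\delta\to0$.
\end{proof}

Fix $w$ with $b=\im w\in]0,\pi[$, and let $\Sigma=\{x=a+iy:0\leq y\leq b\}$. Where $H\neq0$, put $S=-\log H$ (locally) and
$$p=S_x,\qquad A=S_{xx},\qquad U=\begin{pmatrix}S_{xx}&S_{xw}\\S_{xw}&S_{ww}\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The real operator
$$\cL=\partial_\tau-\tfrac12\partial_a^2+(\re p)\,\partial_a+(\im p)\,\partial_y$$
acts on functions analytic in $x$ as $\partial_\tau-\frac12\partial_x^2+p\,\partial_x$. Differentiating the equation $S_\tau=\frac12(S_{xx}-S_x^2)$, we obtain
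\begin{equation}\label{ric}
\cL p=0,\qquad\cL A=-A^2,\qquad\cL U=-UEU .
\end{equation}
At time $0$,
\begin{equation}\label{init}
p=V'(x)-W'(w-x),\qquad U=V''(x)E+W''(w-x)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\end{equation}
Call $T\geq0$ {\sl regular} if, on $[0,T]\times\Sigma$, the function $H$ does not vanish and $U$ is bounded. Then $0$ is regular. Put
$$R=\frac1{\cos(b/2)}\sup_{x\in\Sigma}|A(0,x)| .$$

\begin{lemma}\label{apriori}
If $T$ is regular, then on $[0,T]\times\Sigma$
$$|A|\leq R,\qquad|\im p|\leq bR,\qquad\im U\geq0 .$$
\end{lemma}

\begin{proof}
Since $p_x=A$ is bounded, $|p|\leq K(1+|a|)$ for some $K$.

We begin with the edges. On each horizontal line, $\Delta=\im p$ satisfies, by (\ref{ric}),
$$\Delta_\tau-\tfrac12\Delta_{aa}+(\re p)\Delta_a+(\re A)\Delta=0 .$$
By (\ref{signs}) and (\ref{init}), at time $0$ we have $\Delta\leq0$ on $y=0$ and $\Delta\geq0$ on $y=b$. Lemma \ref{mp}, applied on each of these two lines, shows that
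\begin{equation}\label{edges}
\im p\leq0\ \text{ for }y=0,\qquad\im p\geq0\ \text{ for }y=b,
\end{equation}
for all $\tau\leq T$. We may therefore apply Lemma \ref{mp} to $\cL$ on the whole strip.

Let $c=\frac R2e^{ib/2}$ and $q=|c|^2-|A-c|^2=2\re(\bar cA)-|A|^2$. At time $0$ we have $0\leq\arg A\leq b$ by (\ref{signs}), so that $q\geq|A|(R\cos(b/2)-|A|)\geq0$. From (\ref{ric}),
$$\cL|A|^2=-2|A|^2\re A-|A_a|^2,\qquad\cL\re(\bar cA)=-\re(\bar cA^2).$$
Using $A^2=2(\re A)A-|A|^2$, we find
$$\cL q+2(\re A)\,q=2|A|^2\re c+|A_a|^2\geq0 .$$
Hence $q\geq0$, and $|A|\leq2|c|=R$. By (\ref{edges}), $\im p$ vanishes somewhere on each vertical segment of $\Sigma$. Since $\partial_y\im p=\re A$, we get $|\im p|\leq bR$.

Finally, let $Y=\im U$ and $J=(\re U)E$. The last equation in (\ref{ric}) gives $\cL Y+JY+YJ^t=0$. At time $0$, $Y\geq0$ by (\ref{signs}) and (\ref{init}). Lemma \ref{mp} gives $Y\geq0$.
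\end{proof}

\begin{lemma}\label{step}
There is $h>0$, depending only on $b$ and $R$, such that $T+h$ is regular whenever $T$ is.
\end{lemma}

\begin{proof}
Choose $h>0$ such that
$$Rh\leq\tfrac12,\qquad\E\exp\big(bR\sqrt h\,|N|+\tfrac12RhN^2\big)\leq\tfrac32,$$
where $N$ is a standard normal variable. Let $0<s\leq h$ and $x\in\Sigma$. In this proof $S$, $p$ and $U$ are taken at time $T$ unless the time is indicated, and $S$ is a continuous branch on $\Sigma$. We have
\begin{equation}\label{semi}
H(T+s,x,w)=\int_\R e^{-S(x+r)}\gamma_s(r)\,dr .
\end{equation}
The real function $r\mapsto r+s\re p(x+r)$ has derivative at least $1/2$, so it has a zero $r_0$. Put $x_0=x+r_0\in\Sigma$ and
$$\rho(\eta)=S(x_0+\eta)-S(x_0)-\eta\re p(x_0),\qquad\eta\in\R .$$
By Lemma \ref{apriori}, $|\rho(\eta)|\leq bR|\eta|+\frac12R\eta^2$. The change of variable $r=r_0+\eta$ gives
$$H(T+s,x,w)=e^{-S(x_0)-r_0^2/2s}\,I,\qquad I=\int_\R e^{-\rho(\eta)}\gamma_s(\eta)\,d\eta .$$
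The choice of $h$ ensures that $|I-1|\leq1/2$. Thus $H(T+s,x,w)\neq0$.

Denote by $\langle\cdot\rangle$ the integral against the complex measure $I^{-1}e^{-\rho}\gamma_s\,d\eta$. Let $g(\eta)=\nabla S(x_0+\eta)-\nabla S(x_0)$, where $\nabla$ is the gradient in $(x,w)$. Differentiating (\ref{semi}) twice under the integral sign, before the change of variable, we obtain
$$U(T+s,x)=\langle U(x_0+\eta)\rangle-\langle gg^t\rangle+\langle g\rangle\langle g\rangle^t .$$
Now $|g(\eta)|\leq|\eta|\sup_\Sigma\|U\|$. Moreover $\int(1+\eta^2)|e^{-\rho}|\gamma_s\,d\eta$ is bounded uniformly in $x$ and $s$, because $Rs\leq1/2$. Hence $U$ is bounded on $[T,T+h]\times\Sigma$.
\end{proof}

{\sl Proof of Proposition \ref{key}.} By Lemma \ref{step}, every $T$ is regular. By Lemma \ref{apriori}, the diagonal entry $\im S_{ww}$ of $\im U$ is non negative. \qed

\section{The main result}

\begin{theorem}\label{main}
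Let $F,G\in\cH$. If
$$(F*G)(w)=\int_\R F(x)G(w-x)\,dx$$
is finite for all real $w$, then $F*G\in\cH$.
\end{theorem}

By Proposition \ref{phase}, this can be stated on the half-line as follows.

\begin{corollary}\label{mult}
Let $f$ and $g$ be HCM functions with $B=0$, whose phases are convex in $\log t$. If $\int_0^\infty f(t)g(s/t)\,dt/t$ is finite for all $s>0$, then it has the same properties.
\end{corollary}

{\sl Proof of Theorem \ref{main}.} Assume first (\ref{reg}). As $\tau\to\infty$, the functions
$$K_\tau(w)=\sqrt{2\pi\tau}\,H(\tau,0,w)=\int_\R F(r)G(w-r)e^{-r^2/2\tau}dr$$
converge to $F*G$, locally uniformly on the strip $|\im w|<\pi$. They are positive on $\R$. By Proposition \ref{key} and conjugation, they have no zeros in this strip. By Hurwitz's theorem, neither has $F*G$.

Proposition \ref{key} also gives $\im(-\log K_\tau)''\geq0$ for $0<\im w<\pi$, and this inequality passes to the limit. Finally, $F*G$ is log-concave on $\R$, as a convolution of log-concave functions. Hence $F*G\in\cH$.

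In the general case, write $V''(x)=u(e^x)$ and put
$$u_{n,\varepsilon}=\varepsilon+\frac{nu}{n+u},\qquad V_{n,\varepsilon}(x)=V(0)+V'(0)x+\int_0^x(x-r)\,u_{n,\varepsilon}(e^r)\,dr .$$
The function $u_{n,\varepsilon}$ is a CBF with values in $[\varepsilon,\varepsilon+n]$. So $F_{n,\varepsilon}=\exp(-V_{n,\varepsilon})$ is in $\cH$ and satisfies (\ref{reg}). As $n\to\infty$, it decreases to $F_\varepsilon(x)=F(x)e^{-\varepsilon x^2/2}$. Define $G_{n,\varepsilon}$ and $G_\varepsilon$ in the same way.

By dominated convergence, $F_{n,\varepsilon}*G_{n,\varepsilon}\to F_\varepsilon*G_\varepsilon$ pointwise. By monotone convergence, $F_\varepsilon*G_\varepsilon\to F*G$ as $\varepsilon\to0$. Two applications of Lemma \ref{closed} end the proof. \qed

\section{$L_1$ and non $L_2$ properties of lognormal variables}

Let $\cC$ be the class of positive variables $X$ such that $-\log X$ has a density in $\cH$. The substitution $s\to1/s$ in (\ref{hcm}) exchanges $A$ and $B$ and replaces $\theta(t)$ by $-\theta(1/t)$. So, by Proposition \ref{phase}, $X\in\cC$ means that $X$ has an HCM density with $A=0$ whose phase is {\sl concave} in $\log t$. Lognormal variables are in $\cC$, since Gaussian densities are in $\cH$.

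\begin{theorem}\label{crit}\
\begin{enumerate}
\item If $X\in\cC$ and $Z\in\cT$ are independent, then $XZ\in\cT$.
\item $\cC\subset\cT\subset L_1$.
\item $\cC$ is closed under independent products and under powers $q\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\in\cH$ be the density of $-\log X$. Then
$$\varphi_{XZ}(w)=\E\,\varphi_Z(w+\log X)=(F*\varphi_Z)(w)\leq1 .$$
Assertion (1) follows from Proposition \ref{T} and Theorem \ref{main}. Taking $Z=1$ gives (2).

For (3), log-concave densities are bounded, so their convolution is finite and Theorem \ref{main} applies. Passing from $X$ to $X^q$ replaces $u(s)$ by $q^{-2}u(s^{1/q})$, which is again a CBF.
\end{proof}

The negative part of the result is elementary.

\begin{lemma}\label{notL2}
Let $X=\sum_{i=1}^de^{\sigma N_i}Z_i$, where $\sigma>0$, the $N_i$ are standard normal, $Z_i\geq0$, and all these variables are independent. Then $u_X\leq d/\sigma^2$, and $X\notin L_2$ unless $X=0$ almost surely.
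\end{lemma}

\begin{proof}
Put $X_i=e^{\sigma N_i}Z_i$. The function
$$e^{w^2/2\sigma^2}\varphi_{X_i}(w)=\int_\R e^{wr/\sigma^2}\varphi_{Z_i}(r)\gamma_{\sigma^2}(r)\,dr$$
is log-convex, so $u_{X_i}\leq1/\sigma^2$. Summing over $i$ gives the bound.

If $X\in L_2$, then $Du_X$ is non negative and non decreasing by Proposition \ref{T}. As $u_X$ is bounded above, this forces $Du_X=0$. Then $\Phi_X(e^w)$ is a polynomial in $w$ which tends to $0$ at $-\infty$. Hence $\Phi_X=0$.
\end{proof}

\begin{theorem}\label{logn}
Let $X=e^{\mu+\sigma N}$, with $\mu\in\R$, $\sigma>0$ and $N$ standard normal.
\begin{enumerate}
\item $X$ belongs to $L_1$ and does not belong to $L_2$.
\item The Thorin measure of $X$ is $m(t)dt/t$, where $m$ is non decreasing, $m(0+)=0$ and $m(+\infty)=1/\sigma^2$.
\item For $0<c<1$, the variable $Y_c$ in (\ref{dec}) is GGC. Its Thorin measure is $(m(t)-m(ct))dt/t$, with total mass $\sigma^{-2}\log(1/c)$.
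\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{crit} and Lemma \ref{notL2}. These results also show that $u_X$ is a CBF bounded by $1/\sigma^2$. So it has the form (\ref{cbfm}) with $c_1=0$, and $\ell=m(+\infty)=u_X(+\infty)\leq1/\sigma^2$. Since $0\leq D\Phi_X\leq\Phi_X$ tends to $0$ at the origin, integrating (\ref{cbfm}) gives
$$D\Phi_X(s)=\int_0^\infty\frac s{s+t}\,\frac{m(t)}t\,dt .$$
This identifies the Thorin measure, and the convergence of the integral forces $m(0+)=0$.

As $w\to+\infty$, we have $-\log\varphi_X(w)=(\ell+o(1))w^2/2$. On the other hand,
$$\varphi_X(w)\leq\P(e^wX\leq w^3)+e^{-w^3}=\exp\big(-(1+o(1))w^2/2\sigma^2\big).$$
Hence $\ell=1/\sigma^2$, which proves (2).

The Thorin measure of $cX$ is $m(ct)dt/t$. Assertion (3) follows by subtraction and Frullani's formula.
\end{proof}

In particular, the innovations of a stationary first order autoregression with coefficient $c\in]0,1[$ and lognormal marginals are selfdecomposable. By Yamazato's theorem \cite{Yam}, they are unimodal.

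{\bf Remark.} Theorem \ref{main} has no analogue at the next order. Both a Gaussian density and $\exp(-e^x)$ are such that $V'''(x)$ is a CBF of $e^x$. Their convolution $\varphi_X$ is not, since $u_X$ is bounded and non constant.

\section{Some further examples}

We write $\Gamma_a$ for a gamma variable of shape $a>0$.

\begin{corollary}\label{gam}
Let $\sigma\geq0$, $a_j>0$ and $q_j\geq1$. The independent product
$$X=e^{\sigma N}\,\Gamma_{a_1}^{-q_1}\cdots\Gamma_{a_n}^{-q_n}$$
belongs to $\cT$. If $N'$ is a further independent standard normal variable, then $\sqrt X\,N'\in L_1$.
\end{corollary}

\begin{proof}
The density of $\log\Gamma_a$ is proportional to $\exp(ax-e^x)$, so $\Gamma_a^{-1}\in\cC$ and Theorem \ref{crit} applies.

The characteristic function of $\sqrt XN'$ is $\exp(-\Phi_X(\xi^2/2))$. Hence (\ref{dec}) for $X$ and $c^2$ gives (\ref{dec}) for $\sqrt XN'$ and $c$, with remainder distributed as $\sqrt{Y_{c^2}}\,N'$. Since the map $X\mapsto\sqrt XN'$ preserves infinite divisibility, by induction it preserves each $L_m$.
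\end{proof}

This covers the Fr\'echet laws of index at most $1$, the Student laws and the normal-lognormal mixtures. We do not treat powers $q<1$, and some restriction is necessary there. Indeed $(\Gamma_a^{-q}-1)/q\to-\log\Gamma_a$ as $q\to0$, and this limit is not in $L_1$ for small $a$ \cite{JJA}.

The next examples are known to be GGC by the product theorem of \cite{Bon15}.

\begin{corollary}\
\begin{enumerate}
\item Let $(B_r)$ be a Brownian motion, $\mu\in\R$ and $t>0$. Then the variable $\int_0^te^{2(B_r+\mu r)}dr$ belongs to $\cT$.
\item The total mass $Z$ of a non degenerate Mandelbrot cascade on the $d$-ary tree, with independent identically distributed lognormal weights, belongs to $\cT$ and not to $L_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Riemann sums of the integral have the form
$$X_1\big(\delta+X_2(\delta+\cdots+X_n\delta)\big),\qquad\delta=t/n,$$
with independent lognormal $X_k$. They belong to $\cT$ by Theorem \ref{crit}, and so does their limit.

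The mass $Z$ is the weak limit of the sequence given by $Z_0=1$ and $Z_{n+1}\overset d=\sum_{i=1}^dX_iZ_n^{(i)}$, where the $X_i$ are lognormal with mean $1/d$, the $Z_n^{(i)}$ are copies of $Z_n$, and all are independent. Hence $Z\in\cT$. Since $Z\overset d=\sum_iX_iZ^{(i)}$, Lemma \ref{notL2} applies.
\end{proof}

We end with a consequence for special functions.

\begin{corollary}
For all real $b_1,\dots,b_n$, the phase $\theta(t)$ of the Meijer function $G^{n,0}_{0,n}(s\,|\,b_1,\dots,b_n)$ is a convex function of $\log t$.
\end{corollary}

\begin{proof}
This function is the multiplicative convolution of the functions $s^{b_j}e^{-s}$. The convolutions are finite, since multiplication by a common power of $s$ reduces to the case of positive $b_j$. Apply Corollary \ref{mult} $n-1$ times.
\end{proof}

For $n=2$ and $\nu=b_1-b_2$, one has $t\theta'(t)=\pi^{-2}/(J_\nu^2+Y_\nu^2)(2\sqrt t)$. The corollary then reduces to the decrease of $J_\nu^2+Y_\nu^2$, a classical consequence of Nicholson's formula \cite[\S13.74]{Wat}. That fact also gives directly the inverse gamma and Student cases of Corollary \ref{gam}.

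\end{document}
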